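# Adaptive biasing converges in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the adaptive biasing force (ABF) method, run on a single trajectory from an arbitrary starting point, learns the free energy in polynomial time, however high the barriers along the reaction coordinates. The only mixing hypothesis is a Poincaré inequality at fixed reaction coordinates. The result covers overdamped and kinetic Langevin dynamics, any update frequency, and time discretization. We prove analogous results for metadynamics with Gaussian hills and for a tensor version of ABF. The simulation time and the rank of the tensor version are polynomial in the number of reaction coordinates.

## 1. Introduction

At inverse temperature $\beta$, Langevin dynamics needs a time of order $e^{\beta c_*}$ to cross a barrier of depth $c_*$ [15]. ABF [2] and metadynamics [3] try to remove such barriers by subtracting a running estimate of the free energy. Their justification is circular: a good bias is needed to explore, and exploration is needed to learn the bias.

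Ehrlacher, Lelièvre and Monmarché [1, §1.4] identify low temperature as the natural regime in which to assess efficiency, and note how little is known there for self-interacting dynamics. Their other aim is to handle many reaction coordinates by means of tensors.

**Best previous results.**

- *Infinitely many replicas.* Overdamped mean-field ABF converges at a rate governed by conditional log-Sobolev constants [4, 5]. Its particle approximation is justified on fixed time intervals [6]. The recent bound in [12] also concerns an overdamped population dynamics, and assumes log-Sobolev inequalities for the biased laws.
- *One trajectory.* Overdamped ABF converges almost surely, with reweighting [1] or without it [7]. The mean-square bound $C/t$ in [1] uses global Poincaré constants, so its constant is exponential in $\beta$. Exit times of the Wang–Landau algorithm have been analysed in a three-state model [14].
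- *Kinetic dynamics.* This is the dynamics used in practice. Convergence is proved in [8] for a mean-field biasing-potential scheme, and the case of ABF is left open there.
- *Metadynamics.* Convergence is known under an adiabatic hypothesis, without which a bias can appear [9]. It is also known asymptotically, through a limiting differential equation [10, 11].
- *Umbrella sampling.* This non-adaptive method has polynomial relative-error bounds under a conditional log-Sobolev inequality [13]. They are exponential in the number of reaction coordinates.

**New results.** We assume only a conditional Poincaré inequality, with constant $\vartheta$. For both dynamics we prove the following.

1. Single-trajectory ABF converges at rate $T^{-1/2}$, up to logarithms and approximation error, with polynomial constants (Theorem 1). For a fixed number of reaction coordinates, it computes the free energy and Gibbs averages in a time linear in $\vartheta$, up to logarithms, and polynomial in everything else (Corollary 2).
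2. If the free energy is a sum of tensor products with bounded total weight, an ABF method built from rank-one fits needs a time and a rank polynomial in the number of reaction coordinates (Theorem 3).
3. Metadynamics converges in polynomial time, without an adiabatic hypothesis (Theorem 4).

To my knowledge these are the first such bounds for a single adaptively biased diffusion. Theorem 1 is also the first convergence theorem for kinetic ABF.

**Method.** Even when the process is trapped, the fluctuation of the force around the mean force obeys a martingale-type exponential inequality (Lemma 5). Each algorithm can then be analysed as an online regression. Small regret means that the bias cancels the mean force along the trajectory. The reaction coordinate then diffuses freely, and this gives exploration (Lemma 6).

Lemma 5 combines Wu's Feynman–Kac method [16] with the modified norm of Dolbeault, Mouhot and Schmeiser [17]. This was done in [18] under a global spectral gap, which we dispense with. Related uses of local equilibrium appear in [19, 20]. From learning theory we borrow the determinant argument of [21], perturbed leaders [22, 23], and the integration by parts behind score matching [24].

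## 2. Setting and results

As in [1], write $x=(q,z)\in\mathbb T^{D-d}\times\mathbb T^d$, where $\mathbb T=\mathbb R/\mathbb Z$ and $z$ is the reaction coordinate. Extended variables reduce general reaction coordinates to this form [1, §4.1].

Let $V\in C^\infty(\mathbb T^D)$ and $\mu\propto e^{-V}$, and let $\mu_z$ be the conditional law of $q$ given $z$. Set
$$A(z)=-\log\int e^{-V(q,z)}dq,\qquad F=\nabla_zV,\qquad w=F-\nabla A .$$
Then $\int w\,d\mu_z=0$. For a bias $B(z)$, let $\pi_B\propto e^{-V+B}$. All the measures $\pi_B$ have the conditional laws $\mu_z$, and the $z$-marginal of $\pi_A$ is uniform. Let $\vartheta\ge1$ satisfy
$$\operatorname{Var}_{\mu_z}(f)\le\vartheta\int|\nabla_qf|^2d\mu_z\qquad\text{for all }z\text{ and }f.\tag{P}$$

We consider either of the dynamics
$$dX_t=b_t\,dt+\sqrt2\,dW_t,\tag{O}$$
$$dX_t=P_t\,dt,\qquad dP_t=(b_t-\gamma P_t)\,dt+\sqrt{2\gamma}\,dW_t,\tag{K}$$
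started at any deterministic point, with $X_t=(Q_t,Z_t)$. The force is
$$b_t=-\nabla V(\bar X_t)+\nabla A_t(\bar Z_t),$$
where $A_t$ is the current bias. Its $z$-component is $b^z_t$.

Here $h\in[0,1]$ is a time step, $\bar t=h\lfloor t/h\rfloor$ and $\bar X_t=X_{\bar t}$. The value $h=0$ means continuous time, $\bar t=t$. For $h>0$ the bias changes only at multiples of $h$. We then have the Euler or exponential Euler scheme, with one force evaluation per step.

**Conventions.** The letter $C$ denotes universal constants. The number $M\ge2$ bounds $D$, $\|\nabla V\|_\infty$ and $\|\nabla^2V\|_\infty$, and in case (K) also $\gamma$, $1/\gamma$ and $|P_0|$. Thus $|\nabla A|\le M$ and $\|\nabla^2A\|_\infty\le2M^2$.

Each algorithm has a size parameter $G\ge M$. For a horizon $T\ge1$ and $\delta\in(0,\frac12]$, put $\ell=\log(GT/\delta)$. We write $\mathrm{av}_I$ for the time average over an interval $I$, and $\|f\|_H=\|\nabla f\|_{L^2(\mathbb T^d)}$. We fix a $G$-Lipschitz observable with $|\varphi|\le1$ and set
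$$\mathrm{Err}(\varphi)=\big|\mathrm{av}_{[0,T]}\,\varphi(\bar X_t)-\pi_A(\varphi)\big|.$$

Temperature is restored by taking $V=\beta V_0$ and rescaling time and friction by powers of $\beta$. So $M$ is polynomial in $\beta$. For example, let
$$V_0=U_0(z)-\sum_j\cos2\pi(q_j-a_j(z)).$$
Each $\mu_z$ is a product of unimodal laws on the circle. Hence (P) holds with $\vartheta=1$ for every $\beta$, whatever the barriers of $U_0$.

### 2.1 ABF

Let $\mathcal E$ be an $n$-dimensional space of mean-zero $C^2$ functions on $\mathbb T^d$. Let $m\ge1$ satisfy $\|\nabla f\|_\infty+\|\nabla^2f\|_\infty\le m\|f\|_H$ on $\mathcal E$. Let $\mathcal F\subset\mathcal E$ be nonempty, closed and convex, with $\|\nabla f\|_\infty\le R$ on $\mathcal F$ for some $R\ge1$.

Fix $\lambda\in[0,1]$ and an update period $\tau>0$. The bias is constant between updates, and at times $t\in\tau\mathbb N$ it is
$$A_t=\operatorname*{argmin}_{f\in\mathcal F}\ \int_0^t|F(\bar X_s)-\nabla f(\bar Z_s)|^2ds+(1+\lambda t)\|f\|_H^2.\tag{1}$$

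This is the least-squares ABF of [1], with one extra unit of regularization. As in the implementation in [1, §4.3], the data are not reweighted, and a finite-dimensional space replaces the smoothing kernel. If $\lambda>0$ no constraint is needed: comparison with $f=0$ shows that the minimizer over $\mathcal E$ satisfies the bound with $R=mM/\sqrt\lambda$.

**Theorem 1.** *Let $G=\max(M,n,mR)$ and $T\in\tau\mathbb N$. Put*
$$\varepsilon^2=\min_{f\in\mathcal F}\big(\|\nabla f-\nabla A\|_\infty^2+\lambda\|f\|_H^2\big),$$
$$\mathfrak e=\varepsilon^2+G^C\ell^2\Big(\frac{1+\tau}T+\vartheta\min\Big\{\frac1\tau,\frac\vartheta T\Big\}+\vartheta h^{1/3}\Big).$$
*With probability at least $1-\delta$:*

- *(a) $\mathrm{av}_{[0,T]}|\nabla A_t-\nabla A|^2(\bar Z_t)\le C\mathfrak e$.*
- *(b) $\mathrm{Err}(\varphi)\le M^C\sqrt{\mathfrak e}$.*
- *(c) $\|A_T-A\|_H^2\le C\mathfrak e+M^CR^2\sqrt{\mathfrak e}$. The second term can be dropped if $M^Cm^2\sqrt{\mathfrak e}\le1$.*

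In particular, suppose $h=\lambda=0$ and $A-\int A\in\mathcal F$. The Borel–Cantelli lemma then gives $\|A_T-A\|_H=O(T^{-1/2}\log T)$ almost surely.

For fixed $d$, no assumption on $A$ is needed.

**Corollary 2.** *Fix $d$. Let $\eta\in(0,1)$, and let $\varphi$ be $M$-Lipschitz with $|\varphi|\le1$. Take $\lambda=0$. Let $\mathcal F$ consist of the mean-zero trigonometric polynomials of a suitable degree, polynomial in $M/\eta$, with $\|\nabla f\|_\infty\le M$. Let $N=(M\log(2\vartheta/\delta)/\eta)^{C_d}$ and $h\le(\vartheta N)^{-3}$. Up to rounding, take either*

- *any $\tau\le1$ and $T=\vartheta^2N$, or*
- *$\tau=\vartheta N$ and $T=\vartheta N^2$.*

*Then, with probability at least $1-\delta$,*
$$\operatorname{osc}(A_T-A)\le\eta,\qquad\left|\frac{\int_0^T\varphi(\bar X_t)e^{-A_T(\bar Z_t)}dt}{\int_0^Te^{-A_T(\bar Z_t)}dt}-\mu(\varphi)\right|\le\eta .$$

If $\vartheta$ is polynomial in $\beta$, so is the number of force evaluations. If $\vartheta$ is exponential in $\beta$, the second schedule shows that the exponential rate of $T$ is that of $\vartheta$. Thus only the metastability at fixed $z$ matters. In [1, §1.4] this was deduced for the ideal dynamics in which $A$ is already known.

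### 2.2 Tensor ABF

Let $\{\phi_\theta:\theta\in\Theta\}\subset C^2(\mathbb T^d)$ be a dictionary, where $\Theta\subset[-G,G]^n$ is compact and $n\le G$. Assume, enlarging $M$ if necessary, that
$$\|\nabla\phi_\theta\|_\infty\le M,\qquad\|\nabla^2\phi_\theta\|_\infty\le G,\qquad\|\nabla\phi_\theta-\nabla\phi_{\theta'}\|_\infty\le G|\theta-\theta'|.$$

Let $T=N\tau$ with $\tau\ge1$. On $I_k=[k\tau,(k+1)\tau)$ we use a bias $A_t=B_k$, defined as follows. Put
$$u_j(f)=\mathrm{av}_{I_j}\big(F(\bar X_t)-\nabla B_j(\bar Z_t)\big)\cdot\nabla f(\bar Z_t).$$
For $y\in\mathbb R^n$, choose measurably
$$\theta_k(y)\in\operatorname*{argmax}_{\theta\in\Theta}\ \sum_{j<k}u_j(\phi_\theta)+y\cdot\theta.\tag{2}$$
Draw fresh independent uniform points $y_1,\dots,y_N$ in $[0,N^{2/3}]^n$, and set $B_k=\frac1N\sum_i\phi_{\theta_k(y_i)}$. Each term is a randomly perturbed best fit to the accumulated residual force.

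**Theorem 3.** *Let $f^*$ lie in the convex hull of the dictionary, and let $\varepsilon=\|\nabla f^*-\nabla A\|_\infty$. With probability at least $1-\delta$,*
$$\mathrm{av}_{[0,T]}\|\nabla A_t-\nabla A\|_{L^1}+\mathrm{Err}(\varphi)\le M^C\varepsilon+(G\ell)^C\big(N^{-1/6}+(\vartheta/\tau)^{1/4}+\vartheta^{1/4}h^{1/6}\big).$$

To apply this to tensors, suppose that, up to a constant,
$$A=\sum_ic_i\prod_{j=1}^dr_{ij}(z_j),\qquad\sum_i|c_i|\le M,\quad|r_{ij}|\le1,\quad|r_{ij}'|,|r_{ij}''|\le M,$$
with any number of terms. Take the dictionary of products $M\prod_jr_j(z_j)$, where the $r_j$ are trigonometric polynomials of degree at most $J$ with $|r_j|\le1$ and $|r_j'|\le M$. Parametrize it by the Fourier coefficients of the factors.

The hypotheses hold with $M^3$ in place of $M$ and with $G=(MJ)^C$. Replacing each $r_{ij}$ by its Fejér mean gives $\varepsilon\le M^CJ^{-1/2}$. So accuracy $\eta$ is reached with $J$, the rank $N$ and $T/\vartheta$ all at most $(M\log(2\vartheta/\delta)/\eta)^C$. **The exponent does not depend on $d$.**

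### 2.3 Metadynamics

Let $K_\sigma$ be the periodized Gaussian density with covariance $\sigma^2I$. Metadynamics with hills of width $\sigma\in(0,1]$, deposited at the constant rate $1/(\sigma^2T)$, is
$$A_t=-\frac1{\sigma^2T}\int_0^{\bar t}K_\sigma(\cdot-\bar Z_s)\,ds,\qquad t\le T.$$
Take $G=(M/\sigma)^{Cd}$, large enough to bound the first three derivatives of $\sigma^{-2}K_\sigma$ and of $K_\sigma*A$.

**Theorem 4.** *If $\min(T,1/h)\ge\vartheta^{3/2}(G\ell)^C$, then with probability at least $1-\delta$,*
$$\mathrm{av}_{[0,T]}\|\nabla A_t-\nabla A\|_{L^1}+\mathrm{Err}(\varphi)\le M^C\sqrt\sigma .$$

By convexity, Theorems 3 and 4 also bound the error of the time-averaged bias.

## 3. An exponential inequality without mixing

Let $Y_t=X_t$ in case (O) and $Y_t=(X_t,P_t)$ in case (K). In case (O), set $P_t=0$. The filtration $(\mathscr F_t)$ includes the algorithm's random draws.

Let $E_z$ denote integration of $q$ against $\mu_z$, and of the velocity $p$ against the standard Gaussian. A bounded Borel function $\zeta$ of the state is *centred* if $E_z\zeta=0$ for all $z$.

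**Lemma 5.** *For each $G\ge M$ there is $c\in[1,G^C\vartheta]$ with the following property. Let $b$ be any bounded progressively measurable force, and let $s<t$. Let $B\in C^2(\mathbb T^d)$ satisfy $|\nabla B|\le G$, and let $\zeta$ be centred with $|\zeta|\le1/c$. Both may be $\mathscr F_s$-measurable. Put $v=E_z\zeta^2$. For every $x>0$, with probability at least $1-e^{-x}$,*
$$\int_s^t(\zeta-cv)(Y_r)\,dr\le M\int_s^t|b_r+\nabla(V-B)(X_r)|^2dr+G^C+|P_s|^2+2x.$$

*Proof.* We condition on $\mathscr F_s$ and prove the moment bound (7) below. That bound is stable under $C^1$ approximation of $B$, so we may assume $B$ is smooth.

Put $U=V-B$, so that $|\nabla U|\le2G$, and put $\Psi=\zeta-cv$. Let $L$ be the generator of the dynamics with force $-\nabla U$, and let $\pi$ be its invariant law. In this proof, norms and brackets refer to $L^2(\pi)$. On that space $E_z$ is an orthogonal projection.

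**Step 1: a dissipation estimate.** We construct a quadratic form $\mathcal N$ with $\frac14\|f\|^2\le\mathcal N(f)\le\frac34\|f\|^2$, a number $\alpha\in[G^{-C},1]$, and a seminorm $\Sigma=\Sigma(f)$ such that
$$\dot{\mathcal N}\le-\tfrac\alpha2\Sigma^2+\langle\Psi f,f\rangle+\|\Psi f\|\Sigma,\qquad\|f-E_zf\|^2\le2\vartheta\Sigma^2.\tag{3}$$
Here $\dot{\mathcal N}$ is the derivative of $\mathcal N$ at $f$ in the direction $(L+\Psi)f$. We take $f$ smooth, with all derivatives of polynomial growth in $p$. Such functions form a core for $L$, and hence for its bounded perturbation $L+\Psi$.

In case (O), take $\mathcal N=\frac12\|f\|^2$, $\Sigma=\|\nabla f\|$ and $\alpha=1$, and use (P).

In case (K), write $L=\mathcal T+\gamma(\Delta_p-p\cdot\nabla_p)$, where $\mathcal T=p\cdot\nabla_x-\nabla U\cdot\nabla_p$ is antisymmetric. Let $\Pi$ be the average over $p$, and define
$$f^\perp=f-\Pi f,\qquad\mathcal L=-\Delta_x+\nabla U\cdot\nabla_x,\qquad u=(1+\mathcal L)^{-1}\Pi f,$$
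$$\mathsf Sf=p\cdot\nabla u,\qquad\mathcal D^2=\|\nabla u\|^2+\|\mathcal Lu\|^2=\langle\mathcal Lu,\Pi f\rangle .$$
By the spectral theorem, $\|\mathsf Sf\|=\|\nabla u\|\le\min(\mathcal D,\frac12\|f\|)$. Since $\Pi\mathsf S=0$, also $\|\mathsf S^*f\|\le\frac12\|f^\perp\|$.

Integrate the identity $\operatorname{div}(\nabla^2u\nabla u-\Delta u\nabla u)=|\nabla^2u|^2-(\Delta u)^2$ against $\pi$. With the Hilbert–Schmidt norm on $\nabla^2u$, this gives
$$\|\nabla^2u\|^2-\|\mathcal Lu\|^2=\langle\nabla^2u\nabla u,\nabla U\rangle-\langle\nabla U\cdot\nabla u,\mathcal Lu\rangle\le2G\|\nabla u\|\big(\|\nabla^2u\|+\|\mathcal Lu\|\big).$$
Hence $\|\nabla^2u\|\le(1+2G)\mathcal D$.

Next, $\mathcal T\mathsf Sf=(p^\top\nabla^2u\,p-\Delta u)-\mathcal Lu$. The first term has zero average in $p$ and norm $\sqrt2\|\nabla^2u\|$. Also $(\Delta_p-p\cdot\nabla_p)\mathsf Sf=-\mathsf Sf$. With $k=2(1+2G)+\gamma$, it follows that
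$$\langle Lf,\mathsf Sf\rangle\ge\mathcal D^2-k\mathcal D\|f^\perp\|.\tag{4}$$

Let $y=(1+\mathcal L)^{-1}\Pi\mathcal Tf$, so that $\mathsf SLf=p\cdot\nabla y$. Then
$$\|y\|^2+\|\nabla y\|^2=-\langle f,p\cdot\nabla y\rangle\le\|f^\perp\|\,\|\nabla y\|.$$
Therefore $\|\nabla y\|\le\|f^\perp\|$, and
$$|\langle f,\mathsf SLf\rangle|\le\|f^\perp\|^2.\tag{5}$$

Now take
$$\alpha=\frac\gamma{2+k^2}\le\min(\gamma,\tfrac12),\qquad\mathcal N=\tfrac12\|f\|^2-\alpha\langle f,\mathsf Sf\rangle,\qquad\Sigma^2=\mathcal D^2+\|f^\perp\|^2.$$
The Gaussian Poincaré inequality gives $\langle Lf,f\rangle\le-\gamma\|f^\perp\|^2$. By (4) and (5), the contribution of $L$ to $\dot{\mathcal N}$ is at most
$$-\gamma\|f^\perp\|^2-\tfrac\alpha2\mathcal D^2+\alpha(1+k^2/2)\|f^\perp\|^2\le-\tfrac\alpha2\Sigma^2.$$
The contribution of $\Psi$ is $\langle\Psi f,f\rangle-\alpha\langle\Psi f,(\mathsf S+\mathsf S^*)f\rangle$. This proves the first part of (3).

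For the second part, use $\Pi f=u+\mathcal Lu$ and apply (P) to $u$:
$$\|f-E_zf\|^2\le\|f^\perp\|^2+\big(\sqrt\vartheta\|\nabla u\|+\|\mathcal Lu\|\big)^2\le2\vartheta\Sigma^2.$$

**Step 2: the Feynman–Kac semigroup is bounded.** Take $c=24\vartheta/\alpha$. Put $f_0=E_zf$, $a=\|\sqrt vf\|$ and $e=\sqrt{2\vartheta}\,\Sigma$. We have
$$\|f-f_0\|\le e,\qquad\langle\zeta f_0,f_0\rangle=0,\qquad\|\zeta f_0\|=\|\sqrt vf_0\|\le a,\qquad cv\le\sqrt v.$$
Consequently
$$\langle\Psi f,f\rangle\le2ae+e^2/c-ca^2,\qquad\|\Psi f\|\Sigma\le2ae+e^2/c.$$
The sum of the right-hand sides is at most $6e^2/c=\frac\alpha2\Sigma^2$. So $\dot{\mathcal N}\le0$, and $\|\exp(r(L+\Psi))\|\le\sqrt3$ for all $r\ge0$.

**Step 3: starting from a point.** Consider the dynamics with zero force, started at a state $y$ with velocity $p$. Its law at time 1 has density at most $\exp(G^C+|p|^2/2)$ with respect to $\pi$.

To see this, note that $\operatorname{osc}U\le G^C$, and that a periodized Gaussian of variance $s_0^2$ per coordinate has density at most $(1+1/s_0)^D$. This settles case (O). In case (K), the density of $P_1$ with respect to the standard Gaussian is at most $(1-e^{-2\gamma})^{-D/2}e^{|p|^2/2}$. Given $P_1$, the position is a periodized Gaussian with
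$$s_0^2=\gamma^{-2}\big(2\gamma-4\tanh(\gamma/2)\big)\ge1/(CM).$$

On $[0,1]$, the Girsanov density of the dynamics with force $-\nabla U$, relative to the free dynamics, has second moment at most $e^{2MG^2}$. Use $\Psi\le1$ on $[0,1]$, the Markov property at time 1, the Cauchy–Schwarz inequality and Step 2. For the dynamics with force $-\nabla U$ we obtain
$$\mathbb E_y\exp\Big(\int_0^r\Psi(Y_{r'})\,dr'\Big)\le\exp(G^C+|p|^2/4)\qquad\text{for all }r\ge0.\tag{6}$$

**Step 4: a general force.** Let $\nu=1$ in case (O) and $\nu=\gamma$ in case (K). Put
$$\xi_r=\frac{b_r+\nabla U(X_r)}{\sqrt{2\nu}},\qquad\mathcal I=\int_s^t\Psi(Y_r)\,dr,\qquad\mathcal R_\pm=\exp\Big(\pm\int_s^t\xi\cdot dW-\tfrac12\int_s^t|\xi|^2\Big).$$
Under the measure with density $\mathcal R_-$, the process has force $-\nabla U$ on $[s,t]$. Moreover $\mathbb E[\mathcal R_+\mid\mathscr F_s]=1$. By Cauchy–Schwarz and (6),
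$$\mathbb E\Big[e^{\frac12(\mathcal I-\int_s^t|\xi|^2)}\,\Big|\,\mathscr F_s\Big]=\mathbb E\Big[(e^{\mathcal I}\mathcal R_-)^{1/2}\mathcal R_+^{1/2}\,\Big|\,\mathscr F_s\Big]\le e^{\frac12(G^C+|P_s|^2)}.\tag{7}$$
Markov's inequality concludes the proof. ∎

The barrier heights enter Lemma 5 only through the additive term $G^C$.

In all three algorithms $|b_t|\le2G$. Apply Gaussian maximal inequalities to the Brownian and Ornstein–Uhlenbeck parts of the process, with a union bound over time intervals. With probability at least $1-\delta/4$,
$$\sup_{t\le T}|P_t|^2\le G^C\ell,\qquad\omega:=\sup_{t\le T}|X_t-\bar X_t|\le G^C\ell\,h^{1/3}.\tag{8}$$
We intersect all later events with this one.

## 4. A small residual force gives a flat histogram

**Lemma 6.** *Let $I=[s,t]$ with $|I|\ge1$. Let $\varphi$ be a continuous $\mathscr F_s$-measurable observable with $|\varphi|\le1$. There is a centred $\mathscr F_s$-measurable function $\tilde\varphi$ with $|\tilde\varphi|\le M^C$ such that, for $x\ge1$, with probability at least $1-2e^{-x}$,*
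$$\big|\mathrm{av}_I\varphi(X)-\pi_A(\varphi)-\mathrm{av}_I\tilde\varphi(Y)\big|\le M^C\Big(\mathrm{av}_I|b^z+w(X)|+\sqrt{x/|I|}\Big).$$

*Proof.* By uniform approximation to within $1/|I|$, we may assume that $\varphi$ is smooth. The function $\chi=E_z\varphi-\pi_A(\varphi)$ has mean zero on $\mathbb T^d$, and $|\chi|\le2$.

With zero force, $Z_r$ is a periodized Gaussian with centre $z+a_rp^z$ and variance $s_r^2$ per coordinate. In case (O), $a_r=0$ and $s_r^2=2r$. In case (K),
$$a_r=\frac{1-e^{-\gamma r}}\gamma,\qquad s_r^2=2\gamma\int_0^ra_{r'}^2\,dr'\ge\max\Big(\frac{2\gamma r}3a_r^2,\ \frac{2r}\gamma-\frac3{\gamma^2}\Big).$$
The first lower bound follows from the concavity of $a$. Define
$$\psi(z,p^z)=\int_0^\infty(K_{s_r}*\chi)(z+a_rp^z)\,dr.$$
Let $\partial\psi$ denote $\nabla_z\psi$ in case (O) and $\nabla_{p^z}\psi$ in case (K).

Fourier series in one dimension and tensorization give $\|K_\sigma-1\|_{L^1}\le Cde^{-\sigma^2}$. Writing $K_\sigma=K_{\sigma/\sqrt2}*K_{\sigma/\sqrt2}$, we deduce that
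$$\|K_\sigma*\chi\|_\infty+\sigma\|\nabla K_\sigma*\chi\|_\infty\le C\min(1,de^{-\sigma^2/2}).$$
We have $1/s_r\le r^{-1/2}$ in case (O) and $a_r/s_r\le C\sqrt{M/r}$ in case (K). Integration in $r$ gives $|\psi|+|\partial\psi|\le M^C$.

The function $\psi$ is smooth, and the zero-force generator maps it to $-\chi$. By Itô's formula,
$$\int_I\chi(Z_r)\,dr=\psi(Y_s)-\psi(Y_t)+\int_I\partial\psi\cdot b^z_r\,dr+\sqrt{2\nu}\int_I\partial\psi\cdot dW^z_r.$$
Take $\tilde\varphi=\varphi-E_z\varphi-\partial\psi\cdot w$. It is centred because $\partial\psi$ does not depend on $q$. Write $b^z=(b^z+w)-w$, and bound the stochastic integral by the exponential martingale inequality. ∎

## 5. Proofs for ABF

### Proof of Theorem 1

Let $f^*$ attain the minimum that defines $\varepsilon$. For an interval $I$ and $B\in\mathcal F$, put
$$\mathrm{lag}_I(B)=\int_I|\nabla A_t-\nabla B|^2(\bar Z_t)\,dt.$$

**Step 1: one event for all intervals.** Let $\mathcal Z$ be a deterministic family of at most $e^{Cn\ell}$ centred functions bounded by $1/c$. With probability at least $1-\delta/2$, for all $\zeta\in\mathcal Z$, all intervals $I\subset[0,T]$ and all $B\in\mathcal F$,
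$$\int_I(\zeta-cE_z\zeta^2)(Y_t)\,dt\le M\,\mathrm{lag}_I(B)+\Upsilon(I),\qquad\Upsilon(I):=G^C\ell\,(1+h^{1/3}|I|).\tag{9}$$

To prove this, apply Lemma 5 and a union bound over $\mathcal Z$, over integer endpoints, and over a $1/T$-net of $\mathcal F$ for the norm $\|\nabla\cdot\|_\infty$. The net has at most $(3RT)^n$ points. Passing to arbitrary $B$ costs $G^C$. Passing to arbitrary endpoints costs at most 2, because the integrand is at most 1. Replacing $X$ by $\bar X$ in the force term costs $G^C\omega|I|$, and we use (8). The constant in $\Upsilon$ depends on $\mathcal Z$ only through the bound on its size.

Put $a=1/(32cG^2)$ and $\kappa=M/a\le G^C\vartheta$. Include in $\mathcal Z$ the functions $\zeta=a\,w\cdot\nabla g$, for $g$ in a $1/T$-net of $\mathcal F-\mathcal F$. They satisfy $|\zeta|\le1/c$ and $cE_z\zeta^2\le a|\nabla g|^2/8$. After enlarging the constant in $\Upsilon$, (9) gives, for all $g\in\mathcal F-\mathcal F$,
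$$\int_Iw(\bar X_t)\cdot\nabla g(\bar Z_t)\,dt\le\frac18\int_I|\nabla g(\bar Z_t)|^2dt+\kappa\,\mathrm{lag}_I(B)+\kappa\Upsilon(I).\tag{10}$$
Steps 2–5 are deterministic consequences of (10).

**Step 2: the least-squares problem.** Define
$$\mathcal Q_I(g)=\int_I|\nabla g(\bar Z_t)|^2dt+\lambda|I|\,\|g\|_H^2,\qquad\Lambda_t=\|\cdot\|_H^2+\mathcal Q_{[0,t]},$$
$$S_I(g)=\int_I\big(F(\bar X_t)-\nabla f^*(\bar Z_t)\big)\cdot\nabla g(\bar Z_t)\,dt-\lambda|I|\,(f^*,g)_H.$$
At an update time $t$, the function $g_t=A_t-f^*$ minimizes
$$J_t(g)=\Lambda_t(g)-2S_{[0,t]}(g)+2(f^*,g)_H$$
over the convex set $\mathcal F-f^*$. Hence, for all $g$ in that set,
$$J_t(g)\ge J_t(g_t)+\Lambda_t(g-g_t).\tag{11}$$

Write $F=w+\nabla A$. By Cauchy–Schwarz, the part of $S_I(g)$ not involving $w$ is at most $\varepsilon\sqrt{|I|\mathcal Q_I(g)}$. So (10) yields
$$S_I(g)\le\tfrac14\mathcal Q_I(g)+\kappa\,\mathrm{lag}_I(B)+\Gamma^0(I),\qquad\Gamma^0(I):=2\varepsilon^2|I|+\kappa\Upsilon(I).\tag{12}$$

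**Step 3: a partition into blocks.** For $I=[s,t]$, let $x(I)=\operatorname{tr}(\Lambda_s^{-1}\mathcal Q_I)$. Then
$$\mathcal Q_I\le x(I)\Lambda_s,\qquad\det\Lambda_t\ge(1+x(I))\det\Lambda_s.$$
Also $\Lambda_T\le(1+2m^2T)\Lambda_0$. Thus $\log\det\Lambda_t$ increases by at most $Cn\ell$ on $[0,T]$.

Start at $s=0$. Let $t\le T$ be the first update time with $x([s,t])>1/(20\kappa)$. Create the blocks $[s,t-\tau]$, if it has positive length, and $[t-\tau,t]$. Then restart from $t$. If there is no such $t$, finish with the block $[s,T]$.

We obtain blocks $I_k=[s_k,s_{k+1}]$ with the following properties.

- Each block is a single update period or satisfies $x(I_k)\le1/(20\kappa)$.
- There are at most $\min(T/\tau,\,C\kappa n\ell)$ blocks.
- At most $Cn\ell$ blocks have $x(I_k)>1$.

From now on, the index $k$ on $g,\Lambda,J$ refers to the time $s_k$, and on $\mathcal Q,\Gamma^0$ to the block $I_k$. Put
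$$\mathrm{lag}_k=\mathrm{lag}_{I_k}(A_{s_k}),\qquad E_k=\mathcal Q_k(g_k),\qquad\Gamma_k=\kappa\,\mathrm{lag}_k+\Gamma^0_k.$$

**Step 4: the bias moves little within a block.** We claim that
$$\Gamma_k\le2\Gamma_k^0+E_k/16.\tag{13}$$
For a single update period, $\mathrm{lag}_k=0$ and this is clear. Otherwise, let $t\in I_k$ be an update time, and put $u=g_t-g_k$ and $I=[s_k,t]$. Add the inequalities (11) at the times $s_k$ and $t$, and use (12):
$$2\Lambda_k(u)+\mathcal Q_I(u)\le\mathcal Q_I(g_k)-\mathcal Q_I(g_t)+2S_I(u)\le E_k+\tfrac12\mathcal Q_I(u)+2\Gamma_k.$$
Thus $\Lambda_k(u)\le\Gamma_k+E_k/2$, uniformly in $t$.

If $(e_i)$ is a $\Lambda_k$-orthonormal basis of $\mathcal E$, then $|\nabla u(z)|^2\le\Lambda_k(u)\sum_i|\nabla e_i(z)|^2$. Integrating along the trajectory gives
$$\kappa\,\mathrm{lag}_k\le\kappa\,x(I_k)(\Gamma_k+E_k/2)\le(\Gamma_k+E_k/2)/20.$$
This implies (13).

**Step 5: summation.** Let $u_k=g_{k+1}-g_k$. By (11) and (12),
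$$J_{k+1}(g_{k+1})-J_k(g_k)\ge\Lambda_k(u_k)+\tfrac12\mathcal Q_k(g_{k+1})-2\Gamma_k.$$
If $x(I_k)\le1$, then $E_k\le2\mathcal Q_k(g_{k+1})+2\Lambda_k(u_k)$. So the first two terms on the right sum to at least $E_k/4$. If $x(I_k)>1$, the block is a single period and $E_k\le8G^2\tau$.

We have $J_0\ge-G^2$, and (11) with $g=0$ gives $J_T(g_T)\le-\Lambda_T(g_T)$. Summing over $k$ and using (13),
$$\Lambda_T(g_T)+\frac18\sum_kE_k\le G^2+CG^2\tau n\ell+4\sum_k\Gamma_k^0\le CT\mathfrak e.\tag{14}$$
The last inequality uses the bound on the number of blocks. By (13), also $\sum_k\Gamma_k\le CT\mathfrak e$. Part (a) follows, because
$$\int_{I_k}|\nabla A_t-\nabla A|^2(\bar Z_t)\,dt\le3\big(\mathrm{lag}_k+E_k+\varepsilon^2|I_k|\big).$$

**Step 6: sampling.** Parts (b) and (c) are trivial if $\mathfrak e>1$, so assume $\mathfrak e\le1$. Take $\tilde\varphi$ from Lemma 6 on $[0,T]$, and let $M_1=M^C$ bound it. The functions $\pm\sqrt{\mathfrak e}\,\tilde\varphi/(cM_1)$ are deterministic, so we may include them in $\mathcal Z$. Sum (9) over the blocks, with $B=A_{s_k}$ on $I_k$:
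$$\frac{\sqrt{\mathfrak e}}{cM_1}\Big|\int_0^T\tilde\varphi(Y_t)\,dt\Big|\le\frac{T\mathfrak e}c+a\sum_k\Gamma_k\le\frac{CT\mathfrak e}c.$$
Hence $|\mathrm{av}_{[0,T]}\tilde\varphi|\le M^C\sqrt{\mathfrak e}$. Moreover,
$$|b_t^z+w(X_t)|\le|\nabla A_t-\nabla A|(\bar Z_t)+M^C\omega.$$
Lemma 6, part (a) and (8) now give (b). Taking $x=Cn\ell$ in Lemma 6, the same proof gives (b) simultaneously for $e^{Cn\ell}$ observables.

**Step 7: the final bias.** Apply Step 6 to the observables $\frac12|\nabla g|^2$, for $g$ in a $1/T$-net of $\{g\in\mathcal E:\|\nabla g\|_\infty\le1\}$. The $z$-marginal of $\pi_A$ is uniform. By homogeneity, every $g\in\mathcal E$ therefore satisfies
$$\|g\|_H^2\le\Lambda_T(g)/T+M^C\sqrt{\mathfrak e}\,\|\nabla g\|_\infty^2.$$
Take $g=g_T$, and use (14) together with $\|\nabla g_T\|_\infty\le\min(2R,\,m\|g_T\|_H)$. Since $\|f^*-A\|_H\le\varepsilon$, this proves (c). ∎

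### Proof of Corollary 2

For degree $J$ in each variable, we have $R=M$ and $G\le(MJ)^{C_d}$. The Fejér mean of $A-\int A$ lies in $\mathcal F$, so $\varepsilon\le C_dM^2J^{-1/2}$. Both schedules give $\mathfrak e\le\varepsilon^2+G^C\ell^2/N$. Choosing first $J$ and then $N$ makes $\mathfrak e$ smaller than any prescribed power of $\eta/M$.

The prefactors in (b) and in the first bound of (c) do not depend on $J$. Morrey's inequality and interpolation give
$$\operatorname{osc}(A_T-A)\le C_d\|\nabla(A_T-A)\|_{L^{2d}}\le C_dM\|A_T-A\|_H^{1/d}.$$
This proves the first claim. It also shows that replacing $A_T$ by $A$ changes the weighted ratio by at most $\eta/2$.

Normalize $\min A=0$. Then $\pi_A(e^{-A})\ge M^{-d}/C_d$ and $\mu(\varphi)=\pi_A(\varphi e^{-A})/\pi_A(e^{-A})$. Apply (b) to $\frac12\varphi e^{-A}$ and to $\frac12e^{-A}$. ∎

## 6. Proofs for tensor ABF and metadynamics

Let $T=N\tau$ with $\tau\ge1$, and let $I_k=[k\tau,(k+1)\tau)$. Let $B_k$ be $\mathscr F_{k\tau}$-measurable and let $f^*$ be deterministic. Assume that the first two derivatives of $A_t$, $B_k$ and $f^*$ are bounded by $G$. Assume also that $\|\nabla A_t-\nabla B_k\|_\infty\le\iota$ on $I_k$, for a deterministic $\iota$. Put
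$$\varepsilon=\|\nabla f^*-\nabla A\|_\infty,\qquad g_k=B_k-f^*,$$
$$e_k=\mathrm{av}_{I_k}|\nabla B_k-\nabla A|^2(Z_t),\qquad r_k=\mathrm{av}_{I_k}\,b_t^z\cdot\nabla g_k(Z_t),$$
$$m_k=\int_{\mathbb T^d}\min(1,|\nabla B_k-\nabla A|)\,dz.$$
Let $\Xi_0=\sqrt\vartheta\,(\tau^{-1/2}+h^{1/3}+\iota)$. We write $\Xi$ for $(G\ell)^C\Xi_0$, where $C$ may change from line to line.

**Lemma 7.** *With probability at least $1-\delta/2$, for all $k<N$,*
$$e_k\le2r_k+\varepsilon^2+\Xi,\qquad m_k\le M^C\sqrt{e_k}+\Xi,$$
*and*
$$\mathrm{Err}(\varphi)\le\frac{M^C}N\sum_k\sqrt{e_k}+\Xi .$$

*Proof.* On $I_k$ we have $|b_t+\nabla(V-B_k)(X_t)|\le\iota+2G\omega$. Let $\zeta_k$ be centred and $\mathscr F_{k\tau}$-measurable, with $|\zeta_k|\le G_1=(G\ell)^C$. If $\Xi_0\le1$, apply Lemma 5 to $\pm\Xi_0\zeta_k/(cG_1)$, with $x=C\ell$. On the event (8), outside a set of probability $\delta/100$, we obtain for all $k$
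$$|\mathrm{av}_{I_k}\zeta_k(Y_t)|\le G_1\Xi_0+\frac{cG_1}{\Xi_0}\Big(M(\iota+2G\omega)^2+\frac{G^C\ell}\tau\Big)\le\Xi.\tag{15}$$
If $\Xi_0>1$, the bound by $\Xi$ is trivial.

Take $\zeta_k=w\cdot\nabla g_k$. Then
$$r_k\ge\mathrm{av}_{I_k}(\nabla B_k-\nabla A)\cdot\nabla g_k-\Xi\ge\tfrac12e_k-\tfrac12\varepsilon^2-\Xi .$$
Next, let $\varphi_k$ be a continuous $\mathscr F_{k\tau}$-measurable observable bounded by 1. Lemma 6 and (15) give
$$|\mathrm{av}_{I_k}\varphi_k(X_t)-\pi_A(\varphi_k)|\le M^C\sqrt{e_k}+\Xi.$$
Apply this to $\varphi_k=\min(1,|\nabla B_k-\nabla A|)$ and to $\varphi_k=\varphi$. ∎

### Proof of Theorem 3

Here $\iota=0$, and $r_k\le u_k(f^*)-u_k(B_k)+\Xi$. The map $\theta\mapsto u_k(\phi_\theta)$ is bounded by $2M^2$ and is $2MG$-Lipschitz.

Let $\Phi_k(y)$ be the maximum in (2). It is convex in $y$, with subgradient $\theta_k(y)$. Also
$$|\Phi_{k+1}-\Phi_k|\le2M^2,\qquad\Phi_{k+1}(y)-\Phi_k(y)\le u_k(\phi_{\theta_{k+1}(y)}).$$
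Sum the second inequality over $k$. Since $f^*$ is in the convex hull of the dictionary, every $y\in[0,N^{2/3}]^n$ satisfies
$$\sum_ku_k(f^*)\le\sum_ku_k(\phi_{\theta_{k+1}(y)})+2nGN^{2/3}.\tag{16}$$

We now compare $\theta_{k+1}$ with $\theta_k$. Let $a=N^{1/3}$, and let $\mathbf e_i$ be the $i$th coordinate vector. The subgradient inequalities give
$$\theta_{k+1,i}(y)\le\frac{\Phi_{k+1}(y+a\mathbf e_i)-\Phi_{k+1}(y)}a\le\theta_{k,i}(y+a\mathbf e_i)+\frac{4M^2}a.$$
Likewise $\theta_{k+1,i}(y)\ge\theta_{k,i}(y-a\mathbf e_i)-4M^2/a$. Since $\theta_{k,i}$ is nondecreasing in $y_i$,
$$|\theta_{k+1,i}(y)-\theta_{k,i}(y)|\le\theta_{k,i}(y+a\mathbf e_i)-\theta_{k,i}(y-a\mathbf e_i)+4M^2/a.$$
The average of the right side over $y_i\in[0,N^{2/3}]$ is at most $4aGN^{-2/3}+4M^2/a$.

Let $\bar B_k$ be the mean of $\phi_{\theta_k(y)}$ over uniform $y$. Averaging (16) over $y$ gives, on every trajectory,
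$$\frac1N\sum_k\big(u_k(f^*)-u_k(\bar B_k)\big)\le G^CN^{-1/3}.$$

Given the past before the $k$th draw, $B_k$ is an average of $N$ independent functions with mean $\bar B_k$. Apply Hoeffding's inequality on a grid of mesh $1/N$, and use the Hessian bound between grid points. With probability at least $1-\delta/2$,
$$\|\nabla B_k-\nabla\bar B_k\|_\infty\le G^C\sqrt{\ell/N}\qquad\text{for all }k.$$
Lemma 7 now yields
$$\frac1N\sum_ke_k\le\varepsilon^2+G^C\ell N^{-1/3}+\Xi.$$
Finally, $\|\nabla B_k-\nabla A\|_{L^1}\le2Mm_k$. The other two bounds in Lemma 7 and Jensen's inequality prove the theorem when $\Xi\le1$. When $\Xi>1$ it is trivial. ∎

### Proof of Theorem 4

The proof shows that metadynamics is an online gradient descent on the ABF loss. Take $N=\lfloor T^{1/3}\rfloor$, $\tau=T/N$ and
$$B_k=-\frac1{\sigma^2T}\int_0^{k\tau}K_\sigma(\cdot-\bar Z_s)\,ds,\qquad f^*=K_\sigma*A.$$
We may take $\iota=2G/N$, and we have $\varepsilon\le M^C\sigma$. By the hypothesis on $T$ and $h$, every $\Xi$ below is at most $\sigma^2$.

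On functions modulo constants, consider the Hilbert norm
$$\|f\|_\sigma^2=\sum_{j\in\mathbb Z^d\setminus\{0\}}4\pi^2|j|^2\,|\hat f(j)|^2/\hat K_\sigma(j).$$
Since $0<\hat K_\sigma\le1$,
$$\|f\|_H\le\|f\|_\sigma,\qquad\|f^*\|_\sigma\le M,\qquad\langle f,K_\sigma(\cdot-z)\rangle_\sigma=-\Delta f(z).$$
Expanding the square therefore gives
$$\|g_{k+1}\|_\sigma^2-\|g_k\|_\sigma^2\le\frac1{\sigma^2N}\Big(2\,\mathrm{av}_{I_k}\Delta g_k(\bar Z_t)+\frac{G^C}N\Big).\tag{17}$$

We claim that, outside a further event of probability $\delta/2$,
$$|\mathrm{av}_{I_k}\Delta g_k(\bar Z_t)+r_k|\le\Xi\qquad\text{for all }k.\tag{18}$$
By (8), we may replace $\bar Z$ by $Z$.

In case (O), apply Itô's formula to $g_k(Z_t)$ on $I_k$. The drift is $\Delta g_k+b^z\cdot\nabla g_k$. After division by $\tau$, the boundary terms and the martingale are at most $G^C\ell/\sqrt\tau$, by the exponential martingale inequality. This gives (18).

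In case (K), apply Itô's formula to $P_t^z\cdot\nabla g_k(Z_t)+\gamma g_k(Z_t)$. The drift is
$$(P^z)^\top\nabla^2g_k\,P^z+b^z\cdot\nabla g_k,$$
and the other terms are bounded as before. Choose $R_0^2=G^C\ell$ so large that $|P_t|\le R_0$ on the event (8), and that the Gaussian mean of $|p^z|^2\mathbf 1_{|p^z|>R_0}$ is at most $1/T$. Put
$$\chi_k=\mathbf 1_{|p^z|\le R_0}\,(p^z)^\top\nabla^2g_k\,p^z.$$
Then $|E_z\chi_k-\Delta g_k|\le2G/T$. Applying (15) to $\chi_k-E_z\chi_k$ proves (18).

Combining (17), (18) and Lemma 7,
$$\|g_{k+1}\|_\sigma^2-\|g_k\|_\sigma^2\le\frac{-e_k+\varepsilon^2+\Xi}{\sigma^2N}.$$
Since $g_0=-f^*$, summation gives
$$\max_k\|g_k\|_\sigma\le M^C,\qquad\frac1N\sum_ke_k\le M^C\sigma^2.$$
By Lemma 7, both $\mathrm{Err}(\varphi)$ and $\frac1N\sum_km_k$ are at most $M^C\sigma$.

The set where $|\nabla B_k-\nabla A|>1$ has measure at most $m_k$. Hence
$$\|\nabla B_k-\nabla A\|_{L^1}\le m_k+\|B_k-A\|_H\sqrt{m_k}\le M^C\sqrt{m_k}.$$
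Average over $k$, and use $\|\nabla A_t-\nabla B_k\|_\infty\le\iota\le\sigma^2$. ∎

## 7. Scope

The polynomial exponents have not been optimized. The biasing force is always a gradient, so unprojected ABF is not covered.

Theorem 3 concerns a randomized modification of the tensor algorithm of [1], not that algorithm itself. Like the tensor analysis in [1], it assumes that each rank-one subproblem is solved exactly. It bounds the simulation time, the rank and the number $N^2$ of subproblems, but not the cost of solving one.
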